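\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\mathrm{lk}}
\DeclareMathOperator{\br}{br}
\newcommand{\QED}[1]{\hspace*{\fill}$\square$(#1)\medskip}

\begin{document}

\title[Seifert surgeries with no path to a torus knot]
{Seiferters, branched coverings and\\ Seifert surgeries with no path to a torus knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertices of the Seifert Surgery Network are the integral surgeries on knots in $S^3$ that yield Seifert fiber spaces, and its edges record twists along seiferters and annular pairs of seiferters. Deruelle, Eudave-Mu\~noz, Miyazaki and Motegi joined three families of vertices, constructed by two--fold branched covers, to surgeries on torus knots. We show that their theorem does not extend to all surgeries constructed in this way, even to those that are primitive/Seifert and have a seiferter. Such surgeries occur in infinitely many infinite components that contain no surgery on a torus knot. We also find primitive/Seifert surgeries with no seiferter, infinitely many of which yield prism manifolds.
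\end{abstract}

\maketitle

\section{Introduction}
\label{section:Introduction}

An integral surgery $(K,m)$ on a knot $K\subset S^3$ is a \textit{Seifert surgery} if the surgered manifold $K(m)$ has a Seifert fibration, where fibers of index zero are allowed. There are two main sources of examples. In the \textit{Montesinos trick} \cite{Mon}, a rational tangle replacement turns a trivial knot into a Montesinos link, and the surgery is its lift to the two--fold branched cover. In the construction of Dean \cite{Dean}, which extends that of Berge \cite{Berge}, $K$ lies on a genus two Heegaard surface with surface slope $m$, and adding a $2$--handle along $K$ turns one handlebody into a solid torus and the other into a Seifert fiber space. Then $(K,m)$ is called \textit{primitive/Seifert}.

Deruelle, Miyazaki and Motegi \cite{DMM1} proposed to explain Seifert surgeries by deriving them from surgeries on torus knots.

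\begin{definition}[seiferter, network]
A \textit{seiferter} for a Seifert surgery $(K,m)$ is a trivial knot in $S^3$, disjoint from $K$, that is a fiber of some Seifert fibration of $K(m)$. Two seiferters form a \textit{pair} if they are distinct fibers of one fibration, and an \textit{annular pair} if they also cobound an annulus in $S^3$. The \textit{Seifert Surgery Network} has the Seifert surgeries as vertices, and an edge for each single twist along a seiferter or an annular pair.
\end{definition}

A seiferter or annular pair remains one after twisting along it \cite[Propositions~2.6 and 2.33]{DMM1}. Paths to surgeries on torus knots were found for Berge's lens surgeries in \cite{DMM2}, and for many other surgeries in \cite{DMM1}. Deruelle, Eudave-Mu\~noz, Miyazaki and Motegi \cite{DEMM} found such paths for the three families of \cite{EM}, which come from the Montesinos trick and are primitive/Seifert. Their proof first locates a seiferter, as predicted by a conjecture of Miyazaki and Motegi \cite{MM}, and then twists until a torus knot appears.

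It is natural to ask whether the theorem of \cite{DEMM} holds for every primitive/Seifert surgery obtained by the Montesinos trick, or for every Seifert surgery that has a seiferter. We show that it fails even when all these hypotheses are imposed together.

\begin{theorem}
\label{main1}
Let $q>d\ge2$ be coprime integers, let $p\ge3$ be odd, and put
\[
w=pq+d,\qquad m_n=q(2w+d)+nw^2\quad(n\in\Z).
\]
There are primitive/Seifert surgeries $(K_n,m_n)$, obtained by the Montesinos trick and related to each other by twisting along a seiferter, such that $K_n(m_n)$ fibers over $S^2$ with fibers of indices $d$, $w+d$, $|2+np|$, and the following hold.
\begin{enumerate}
\item There is a path from $(K_n,m_n)$ to a Seifert surgery on a torus knot if and only if $p=3$.
\item Let $p\ge5$. Then all $K_n$ are hyperbolic. Every vertex $(K,m)$ in the component of $(K_0,m_0)$ satisfies $m=m_n$ and $K(m)\cong K_n(m_n)$ for some $n$. Different triples $(p,q,d)$ give different components.
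\end{enumerate}
In particular, the network has infinitely many infinite components.
\end{theorem}

We do not determine whether such a component contains vertices other than the $(K_n,m_n)$. The first step of \cite{DEMM}, locating a seiferter, can also fail in this class, even for surgeries with finite fundamental group.

\begin{theorem}
\label{main2}
Let $q>d\ge2$ be coprime integers and put $m=22q^2+9qd+d^2$. There is a primitive/Seifert surgery $(K,m)$ on a hyperbolic knot, obtained by the Montesinos trick, that has no seiferter. The manifold $K(m)$ fibers over $S^2$ with exceptional fibers of indices $2$, $d$, $11q+3d$. If $m$ is a prime congruent to $3$ modulo $4$, then no Seifert surgery yielding this manifold has a seiferter.
\end{theorem}

For $d=2$ these are prism manifolds, the first arising at $m=256$. The last assertion applies, for example, to $(q,d)=(6,5)$, where $m=1087$.

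Our knots lie on genus one Seifert surfaces. The construction is a variant of Berge's for genus one fiber surfaces, and is related to Baker's use of tangle replacements in $3$--braids \cite{Baker}. We claim no novelty for the knots themselves, which should appear in the unpublished classification of Berge and Kang described in \cite{prism}. Indeed, putting $d=1$ in Theorem~\ref{main2} gives slopes of Berge's sporadic knots.

The main tool is a bound for the linking number of a seiferter in terms of the Alexander polynomial. It starts from an argument of Baker and Motegi \cite{BM1,BM2} on twist families of L-space knots. An earlier obstruction to seiferters, by quadratic residues, is due to Gainullin \cite{Gai}; the manifolds it excludes are not known to arise by integral surgery.

Section~\ref{section:construction} constructs the surgeries. Section~\ref{section:seiferters} proves the bound (Proposition~\ref{bounds}) and deduces a criterion for all seiferters to represent a single fiber (Theorem~\ref{criterion}). Theorems~\ref{main1} and \ref{main2} are proved in Subsections~\ref{subsection:first} and \ref{subsection:second}, respectively. The first family also supplies the pseudo-seiferters asked for in \cite{BM1} (Remark~\ref{pseudo}).

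\section{Punctured tori, branched coverings and Seifert surgeries}
\label{section:construction}

Let $P$ be a planar surface with oriented boundary curves $x_1,\dots,x_\rho$, and let $h$ be the fiber of $P\times S^1$. Filling along the slopes $\alpha_\nu x_\nu+\beta_\nu h$ gives the Seifert fiber space $S^2(\beta_1/\alpha_1,\dots,\beta_\rho/\alpha_\rho)$. We use this notation without regard to orientation. The first homology has order $|\alpha_1\cdots\alpha_\rho\sum\beta_\nu/\alpha_\nu|$ when this number is nonzero.

Let $F$ be a once--punctured torus with a base point on $\partial F$. Call a basis $(U,V)$ of $\pi_1(F)$ \textit{standard} if $UV^{-1}U^{-1}V$ is the oriented boundary. By Nielsen's theorem, any two standard bases are related by a homeomorphism fixing $\partial F$ pointwise, and their members are represented by simple loops. The moves
\begin{equation}
\label{moves}
(U,V)\mapsto(UV,V),\qquad (U,V)\mapsto(U,UV)
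\end{equation}
preserve standard bases, and are realized by Dehn twists along $V$ and $U$.

Fix a standard basis $(f,b)$. Let $H_0$ be the exterior in $F\times[-1,1]$ of a simple closed curve in $F\times\{0\}$ representing $f$. We shrink $\partial F\times[-1,1]$ to a circle, the common boundary of $F_\pm=F\times\{\pm1\}$. Then $H_0$ is a thickened torus with one $1$--handle attached, and
\[
\pi_1(H_0)=\langle f,\mu,b\mid f\mu=\mu f\rangle .
\]
Here $\mu$ is a meridian of the removed curve and $f$ is its longitude given by the surface. The copies of the fixed basis in $F_-$ and $F_+$ are $(f,b)$ and $(f,\mu b)$. For positive integers $i,j$, consider the standard bases
\begin{equation}
\label{bases}
(\xi_+,\eta_+)=(f,\ \mu b),\qquad
(\xi_-,\eta_-)=\bigl(fb^{j-1}(fb^j)^i,\ fb^j\bigr)
\end{equation}
of $F_+$ and $F_-$. Glue $F_+$ to $F_-$, fixing their boundary, so as to match these bases. The result is an orientable manifold $E(i,j)$ with torus boundary. Its group is obtained from $\pi_1(H_0)$ by adding the relations $\xi_+=\xi_-$ and $\eta_+=\eta_-$. From now on $F$ denotes the glued surface and $(\xi,\eta)$ its basis. For a curve or homology class $\gamma$ in $F$, we write $\gamma_\pm$ for its copy in $F_\pm$, pushed slightly off $F$.

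Take coprime integers $k\neq0$ and $l$, and fill $E(i,j)$ along $k\mu-lf$. The core $a$ of the filling satisfies $f=a^k$ and $\mu=a^l$. The filling turns $H_0$ into a genus two handlebody $H$, whose group is free on $a,b$. \textit{Assume that the filled manifold is $S^3$.} Then $S^3=H\cup H'$, where $H'$ is a product neighborhood of $F$.

For coprime integers $q>d\ge2$, let $K\subset F$ be the simple closed curve of class $q\xi+d\eta$, and let $m$ be the slope given by $F$. In the original coordinates on $F_\pm$, the class of $K_+$ is $qf+db$, and that of $K_-$ is $Qf+Db$, where
\begin{equation}
\label{QD}
Q=(i+1)q+d,\qquad D=(ij+j-1)q+jd .
\end{equation}

\begin{proposition}
\label{surgery}
\begin{enumerate}
\item $K(m)=S^2(q/d,\,-Q/D,\,l/k)$. The curve $\xi_+$ is a regular fiber, and $a$ is the fiber of index $|k|$. The fibers $c_+$ and $c_-$ of indices $d$ and $D$ are homotopic, up to orientation, to $\gamma_+$ and $\gamma_-$ for any $\gamma$ with $|\gamma\cdot K|=1$.
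\item $(K,m)$ is primitive/Seifert and is obtained by the Montesinos trick.
\end{enumerate}
\end{proposition}

\textsc{Proof.}
Move $K$ to $K_+\subset\partial H$, where its surface slope is still $m$. Then $K(m)=H[K_+]\cup H'[K_+]$, where brackets denote the addition of a $2$--handle. An arc in $F$ meeting $K$ once sweeps out a disk in $H'$ meeting $K_+$ once. Hence $H'[K_+]$ is a solid torus, and $K_-$ is its meridian.

Adding a $2$--handle to $H$ along $\partial F$ gives $T^2\times[-1,1]$ surgered along $f\times\{0\}$. This manifold is Seifert fibered by curves parallel to $f$. Filling it along $K_+$ gives $H[K_+]$, because the $3$--handle of the filling cancels the $2$--handle along $\partial F$. Thus $H[K_+]$ is Seifert fibered, and a further filling along $K_-$ gives $K(m)$. The cores of these two fillings are $c_\pm$. The punctured annulus $b\times[-1,1]$ is a section with boundary $\mu+b$, $-b$, $-\mu$, and it gives the invariants in (1).

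The involution $(-1)\times\mathrm{id}$ of $T^2\times[-1,1]$ restricts to $H_0$ and extends over all three fillings. Its branch set in the quotient of the Seifert fiber space is a Montesinos link. We may take $K$, and the Dehn twists that make up the gluing map, to be symmetric. The involution of $H$ then gives a strong inversion of $K$ in $S^3$. Its extension to $K(m)$ agrees with the previous involution on $H[K_+]$, and both are standard on the remaining solid torus. This proves (2).
\QED{Proposition~\ref{surgery}}

Write $\ell=\lk(\,\cdot\,,K)$. The difference $\ell(\gamma_+)-\ell(\gamma_-)$ is the intersection number of $\gamma$ and $K$ in $F$, up to a fixed sign. Hence
\begin{equation}
\label{linking}
\begin{gathered}
\ell(\xi_+)-\ell(\xi_-)=\varepsilon d,\qquad
\ell(\eta_+)-\ell(\eta_-)=-\varepsilon q,\\
m=q\,\ell(\xi_\pm)+d\,\ell(\eta_\pm).
\end{gathered}
\end{equation}
Here $\varepsilon=\pm1$ is determined by the orientation of $E(i,j)$, which we are free to choose. Since $H_1(S^3)=0$, the first two equations determine $\ell(a)$ and $\ell(b)$.

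\begin{lemma}
\label{hyperbolic}
Every Seifert surgery on a torus knot has a pair of seiferters. If the surgery $(K,m)$ above has $|k|\ge2$ and has no pair of seiferters, then $K$ is hyperbolic.
\end{lemma}

\textsc{Proof.}
For a torus knot, trivial or not, the cores of the two Heegaard solid tori form a pair of seiferters. It remains to exclude that $K$ is a satellite knot.

Being a core of $H'$, $K$ has tunnel number at most one. If it is a satellite, it therefore has a torus knot companion $T$ \cite{MS}. By \cite{Gabai,Sch}, the manifold obtained from $N(T)$ by the surgery is a solid torus, has a lens space summand, or has incompressible boundary. Now $K(m)$ is irreducible and is not a lens space. It contains no incompressible torus unless its base orbifold is Euclidean, and this is not the case since $D\ge q+d$ gives either $D>6$ or $(d,D)=(2,5)$. So the surgery on $N(T)$ yields a solid torus. The fibration of the exterior of $T$ then extends over $K(m)$, and its two exceptional fibers form a pair of seiferters.
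\QED{Lemma~\ref{hyperbolic}}

\section{Seiferters, linking numbers and Alexander polynomials}
\label{section:seiferters}

The \textit{breadth} $\br$ of a Laurent polynomial is the difference between its largest and smallest exponents. For a surgery $(K,m)$ put
\[
s(K,m)=|m|-\br\Delta_K .
\]
We use the following facts about L-spaces.
\begin{itemize}
\item[(L1)] If $K(m)$ is an L-space, then $|m|\ge2g(K)-1$ \cite{OS}. In particular $\br\Delta_K\le|m|+1$.
\item[(L2)] Let $e\in\Z$, $\rho\ge3$ and $0<r_\nu<1$. Then $S^2(e,r_1,\dots,r_\rho)$ is an L-space if $e\ge0$, or if $e=-1$ and two of the $r_\nu$ have sum at least $1$. Indeed, it has no horizontal foliation \cite{EHN,JN,Naimi}, so \cite[Theorem~1.1]{LS} applies.
\item[(L3)] A rational homology sphere that is Seifert fibered over $\mathbb{R}P^2$ is an L-space \cite{BGW}.
\end{itemize}

In the next three statements $(K,m)$ is any Seifert surgery with $m\ne0$, and $c$ is a seiferter with $\omega=\lk(c,K)>0$. Twisting $n$ times along $c$ gives a surgery $(K^n,m+n\omega^2)$. We say that $c$ is an \textit{L--seiferter} if infinitely many of these yield L-spaces. Put $X=K(m)-\mathrm{int}N(c)$. Let $\Delta(x,y)$ be the Alexander polynomial of $K\cup c$, where $x$ and $y$ are the meridians of $K$ and $c$.

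\begin{lemma}
\label{Lseiferter}
Suppose that $K(m)=S^2(r_1,r_2,r_3)$, where the $r_\nu$ are positive with denominators $\alpha_\nu\ge2$, and $\frac12\le r_3<1$. If $c$ is an exceptional fiber of this fibration, or if it is a regular fiber and $\omega^2>|m|+\alpha_1\alpha_2\alpha_3$, then $c$ is an L--seiferter.
\end{lemma}

\textsc{Proof.}
In section--fiber coordinates on $\partial X$, let $(\alpha,\beta)$ be the meridian of $c$ and $(\alpha',\beta')$ its preferred longitude, with signs chosen so that $\alpha>0$ and $\alpha'\ge0$. Then $|\alpha\beta'-\alpha'\beta|=1$. Twisting in one of the two directions replaces the invariant $\beta/\alpha$ with
\[
r=\frac{\beta+n\beta'}{\alpha+n\alpha'},\qquad n=1,2,\dots .
\]
If $c$ is exceptional, then $\alpha\ge2$ and $\beta>0$, so $\beta'\ge0$. All three invariants stay positive, and (L2) applies.

If $c$ is regular, take $(\alpha,\beta)=(1,0)$, so that $\beta'=\pm1$. Filling $X$ along the longitude gives the $(m,0)$--surgery on $K\cup c$, whose homology has order $\omega^2$. Hence $\omega^2\le\alpha'|m|+\alpha_1\alpha_2\alpha_3$, and the hypothesis gives $\alpha'\ge2$. Thus the fourth invariant satisfies $0<|r|<\frac12$. If $r>0$, then (L2) applies with $e\ge0$. If $r<0$, then it applies with $e\ge-1$, because $r_3+(1+r)>1$.
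\QED{Lemma~\ref{Lseiferter}}

The next lemma is due in essence to Baker and Motegi. The argument is given for $\omega=1$ in \cite[Section~2]{BM1}, and a stronger geometric statement is proved in \cite{BM2}.

\begin{lemma}
\label{rows}
If $c$ is an L--seiferter, then the breadth $\br_y\Delta$ of $\Delta$ in $y$ is $\omega-1$.
\end{lemma}

\textsc{Proof.}
By Torres' formulas \cite{Torres}, $\Delta(x^{-1},y^{-1})\doteq\Delta(x,y)$, and
\begin{equation}
\label{torres}
\Delta(1,t)\doteq\frac{t^\omega-1}{t-1},\qquad
\Delta(t,t^{n\omega})\doteq\frac{t^\omega-1}{t-1}\,\Delta_{K^n}(t).
\end{equation}
The symmetry and the first equation show that $\br_y\Delta-(\omega-1)$ is even and nonnegative. The second equation gives $\br\Delta_{K^n}=|n|\,\omega\br_y\Delta+O(1)$. By (L1) this is at most $|n|\omega^2+O(1)$ for infinitely many $n$. Hence $\br_y\Delta\le\omega$, and the lemma follows.
\QED{Lemma~\ref{rows}}

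\begin{proposition}
\label{bounds}
Let $c$ be an L--seiferter and put $s=s(K,m)$. Suppose that one of the following holds, and define $\theta$ accordingly.
\begin{itemize}
\item[(i)] $X$ fibers over a disk with $\rho\ge2$ exceptional fibers, of indices $\alpha_1,\dots,\alpha_\rho$. Put $\theta=\alpha_1\cdots\alpha_\rho\bigl(\rho-1-\sum1/\alpha_\nu\bigr)$.
\item[(ii)] $X$ fibers over a M\"obius band with at most one exceptional fiber. Put $\theta=0$.
\end{itemize}
Then
\begin{equation}
\label{upper}
\omega(\omega-s-2)\le\theta-|m| .
\end{equation}
In case {\upshape(i)} with $\rho=2$ we also have
\begin{equation}
\label{lower}
\omega(s-\omega)\le\theta+|m| .
\end{equation}
\end{proposition}

\textsc{Proof.}
The group $G=H_1(X)$ is the quotient of the free abelian group on $x,y$ by $x^my^\omega$. Let $\overline\Delta$ be the image of $\Delta$ in $\Z[G]$. Define $\phi\colon G\to\Z$ by $\phi(x)=\omega$ and $\phi(y)=-m$. Write $\br_\phi$ for the difference between the largest and smallest values of $\phi$ on the terms of an element.

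By Lemma~\ref{rows}, $\Delta$ is supported in a strip $S$ of monomials whose $y$--exponents take $\omega$ consecutive values. The quotient map is injective on $S$. So no terms cancel in $\overline\Delta$, and $\br_\phi\Delta=\br_\phi\overline\Delta$.

The core of the surgery solid torus represents $x^{\pm1}$, which has infinite order in $G$. The gluing formula for the maximal abelian torsion \cite[Chapters~VII and VIII]{Turaev} therefore gives $\overline\Delta\doteq(1-x)\tau(X)$, where $\doteq$ means equality up to a factor in $\pm G$.

In case (i), $X$ is a union of $\rho$ solid tori, with cores $u_\nu$, along $\rho-1$ annuli with core $h=u_\nu^{\alpha_\nu}$. The order of $G/\langle h\rangle$ is $\alpha_1\cdots\alpha_\rho$. Computed as a determinant in the basis $x,y$, this order is $|\phi(h)|$. We orient the fibers so that $\phi(h)>0$. Multiplicativity of torsion gives
\begin{equation}
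\label{torsion}
\overline\Delta\,\prod_{\nu=1}^\rho(1-u_\nu)\doteq(1-x)(1-h)^{\rho-1}.
\end{equation}
In case (ii), $X$ collapses to the $2$--complex of $\langle u,v\mid uv^\alpha u^{-1}v^\alpha\rangle$ for some $\alpha\ge1$. Here $\phi(v)=0$ and $\phi(u)\ne0$, and Fox calculus gives
\[
\overline\Delta\,(1-u)\doteq(1-x)(u+v^\alpha)(1+v+\dots+v^{\alpha-1}).
\]
If $g\in G$ and $\phi(g)\neq0$, multiplication by $1\pm g$ raises $\br_\phi$ by exactly $|\phi(g)|$. In both cases we conclude that $\br_\phi\Delta=\omega+\theta$. The triangle inequality now yields
\begin{equation}
\label{triangle}
\bigl|\,\omega\br_x\Delta-|m|(\omega-1)\bigr|\le\omega+\theta .
\end{equation}
By \eqref{torres} with $n=0$,
\begin{equation}
\label{columns}
\br_x\Delta\ge\br\Delta(x,1)=|m|-s+\omega-1 .
\end{equation}
These two inequalities give \eqref{upper}.

If \eqref{columns} is an equality, then \eqref{triangle} also gives \eqref{lower}. Suppose that $\rho=2$. The series $\Delta\cdot(1+x+x^2+\cdots)$ is supported in $S$. By \eqref{torsion}, its image is, up to $\pm G$,
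\[
(1+u_1+\dots+u_1^{\alpha_1-1})(1+u_2+u_2^2+\cdots).
\]
These expansions are legitimate because $\phi$ is positive on $x$ and $u_2$. By injectivity on $S$, all nonzero coefficients of the first series have the same sign. In particular the terms of $\Delta$ of lowest degree in $x$ do not cancel at $y=1$. By symmetry, neither do those of highest degree. So \eqref{columns} is an equality.
\QED{Proposition~\ref{bounds}}

For the rest of this section $(K,m)$ is a surgery from Section~\ref{section:construction}. We put $w=\ell(a)$, so that $\ell(\xi_+)=kw$, and we assume the following conditions.
\begin{itemize}
\item[(C1)] $w\ge5q+d$ and $D=w+d$.
\item[(C2)] $|k|\ge2$, \ $Q<D$, and $\frac12\le l/k<1$.
\item[(C3)] The four numbers $\ell(\xi_\pm),\ell(\eta_\pm)$ are nonzero and have the same sign. Moreover $|\ell(\xi_-)+\ell(\eta_-)|\ge|k|w$ and $|\ell(\eta_+)|\le|k|w/3$.
\end{itemize}
By (C1), (C3) and \eqref{linking},
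\begin{equation}
\label{sizes}
D<\tfrac76w,\qquad q|k|w<|m|\le\bigl(q+\tfrac d3\bigr)|k|w .
\end{equation}
By (C2), $K(m)=S^2(q/d-1,\,1-Q/D,\,l/k)$ has the form required in Lemma~\ref{Lseiferter}.

A path in the network may pass through knots that we cannot identify. We therefore keep track only of the manifold and a homology class.

\begin{definition}
A surgery $(K',m)$ on an oriented knot is \textit{modeled on} $(K,m)$ if we are given an orientation preserving homeomorphism $K'(m)\to K(m)$ that carries the homology class of the meridian of $K'$ to that of $K$. We use it to identify the two manifolds.
\end{definition}

\begin{theorem}[seiferters represent one fiber]
\label{criterion}
Let $(K',m)$ be modeled on $(K,m)$, and suppose that
\[
s(K',m)\le|k|w-2d-2 .
\]
Then every seiferter $c$ for $(K',m)$, suitably oriented, is isotopic to $a$ in $K(m)$ and has $\lk(c,K')=w$. Furthermore, $(K',m)$ has no pair of seiferters.
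\end{theorem}

\textsc{Proof.}
We first list the possible fibers. The manifold $K(m)$ has no fibration with a fiber of index zero \cite[Proposition~2.8]{DMM1}. Since $D\ge19$, its base orbifold is hyperbolic unless $d=|k|=2$, in which case it is a prism manifold. In either case its fibration over $S^2$ is unique up to isotopy. The only other fibration occurs for the prism manifold. It has base $\mathbb{R}P^2$, and is obtained by refibering the exterior of $c_-$, a twisted $I$--bundle over the Klein bottle, as a circle bundle over the M\"obius band. See \cite[Section~3]{JWW} and \cite[Section~2]{DMM3}. So after an isotopy of the fibration containing it, $c$ is one of
\begin{itemize}
\item[(a)] $c_+$ or $c_-$,
\item[(b)] a regular fiber over $S^2$,
\item[(c)] a regular fiber over $\mathbb{R}P^2$,
\item[(d)] $a$.
\end{itemize}
Put $\omega=\lk(c,K')$. Its residue modulo $m$ is the class of $c$ in $H_1(K(m))=\Z/m$. We claim that
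\begin{equation}
\label{large}
|\omega|\ge|k|w ,
\end{equation}
except in case (d) with $\omega=w$.

In case (a), $\omega\equiv\ell(\gamma_\pm)$ for a class $\gamma=q'\xi+d'\eta$ with $|qd'-dq'|=1$. Adding a multiple of $K$ to $\gamma$, we may assume $\omega=\ell(\gamma_\pm)$. As $q,d\ge2$, the integers $q',d'$ are nonzero and have the same sign. By (C3), $|\omega|\ge|\ell(\xi_\pm)+\ell(\eta_\pm)|\ge|k|w$.

In cases (b) and (d) we have $\omega\equiv kw$ and $\omega\equiv w$, respectively. The claim follows from $|m|>3|k|w$.

In case (c), orient $c_+$ so that $2[c_+]=2[a]$ in the twisted $I$--bundle. The fiber $c$ represents the torsion class $[a]-[c_+]$ there. By the computation in case (a), $[c_+]$ is not congruent to $w$ modulo $m$. So $[c]$ has order exactly two in $\Z/m$, and $|\omega|\ge|m|/2$. This proves the claim.

Suppose now that \eqref{large} holds, and orient $c$ so that $\omega>0$. By \eqref{sizes},
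\[
|m|+dD|k|<3q|k|w<\omega^2 .
\]
Thus $c$ is an L--seiferter, by Lemma~\ref{Lseiferter} in cases (a), (b), (d) and by (L3) in case (c). Proposition~\ref{bounds} applies to $(K',m)$, and $\theta<2dD|k|$ in every case. Hence
\[
\theta-|m|<\bigl(\tfrac73d-q\bigr)|k|w<2d\,\omega .
\]
Now \eqref{upper} gives $\omega<s(K',m)+2+2d\le|k|w$, contrary to \eqref{large}.

Only case (d) with $\omega=w$ remains. In each fibration at most one fiber falls under (d), so there is no pair of seiferters.
\QED{Theorem~\ref{criterion}}

\section{Seifert surgeries with no path to a torus knot}
\label{section:examples}

We now choose the parameters $i,j,k,l$ of Section~\ref{section:construction}. Throughout, $q>d\ge2$ are coprime. We recognize $S^3$ by its fundamental group, using the Poincar\'e conjecture as proved by Perelman.

\subsection{The first family: infinite components}
\label{subsection:first}

Let $j=2$ and $p=2i+1$. In $\pi_1(E(i,2))$ we have $\eta=fb^2=\mu b$, and the relation $\xi_+=\xi_-$ reads $b\eta^i=1$. So this group is infinite cyclic, generated by $\eta$, with $f=\eta^p$ and $\mu=\eta^{i+1}$. For $n\in\Z$ put
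\[
k=2+np,\qquad l=1+n(i+1).
\]
Then $k(i+1)-lp=1$. Hence the filling is $S^3$, and $a$ is a trivial knot with preferred longitude $p\mu-(i+1)f$. Let $(K_n,m_n)$ be the resulting Seifert surgery. By Proposition~\ref{surgery}, $a$ is a seiferter for it, and changing $n$ amounts to twisting along $a$.

Orient $E(i,2)$ so that $\varepsilon=1$. The first two equations in \eqref{linking} become
\[
ik\,\ell(a)+p\,\ell(b)=-d,\qquad (1+ni)\,\ell(a)+\ell(b)=q .
\]
Their solution is $\ell(a)=w=pq+d$ and $\ell(b)=q-(1+ni)w$. Therefore
\begin{equation}
\label{values}
\ell(\xi_+)=kw,\quad \ell(\eta_+)=nw+q,\quad
\ell(\xi_-)=kw-d,\quad \ell(\eta_-)=nw+2q ,
\end{equation}
and $m_n=q(2w+d)+nw^2$. By \eqref{QD}, $D=pq+2d=w+d$. So the slopes and indices are those stated in Theorem~\ref{main1}.

\begin{lemma}
\label{conditions}
If $p\ge5$, then every $(K_n,m_n)$ satisfies {\upshape(C1)--(C3)}.
\end{lemma}

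\textsc{Proof.}
Condition (C1) and the inequality $Q<D$ are immediate. We have $|k|\ge2$ and $0\le n/k\le\frac13$. Since $l/k=\frac12+\frac n{2k}$, (C2) follows.

The numbers in \eqref{values} are all positive for $n\ge0$, and all negative for $n<0$. Also $\ell(\xi_-)+\ell(\eta_-)=kw+(nw+2q-d)$, and the two summands have the same sign. Finally, $3(nw+q)\le(3n+1)w\le kw$ for $n\ge0$, while $3|nw+q|<3|n|w\le|k|w$ for $n<0$. This proves (C3).
\QED{Lemma~\ref{conditions}}

Say that a vertex of the network has \textit{type $n$} if it is modeled on $(K_n,m_n)$ and has a seiferter with linking number $w$ that is isotopic to $a$ in $K_n(m_n)$, as an oriented knot. The vertex $(K_n,m_n)$ has type $n$.

\begin{proposition}
\label{closed}
Let $p\ge5$. A vertex of type $n$ has no pair of seiferters, and every adjacent vertex has type $n-1$ or $n+1$.
\end{proposition}

\textsc{Proof.}
Let $(K',m)$ have type $n$, so that $m=m_n$. The given seiferter is an L--seiferter by Lemma~\ref{Lseiferter}, and it has $\theta=dD-d-D$. From \eqref{lower} and \eqref{sizes} we obtain
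\[
s(K',m)<w+\bigl(q+\tfrac d3\bigr)|k|+\tfrac76d .
\]
Using $|k|\ge2$, $w\ge5q+d$ and $q\ge d+1$, we find
\[
|k|w-s(K',m)>w-2q-\tfrac{11}6d\ge3q-\tfrac56d>2d+2 .
\]
So Theorem~\ref{criterion} applies. There is no pair of seiferters, and every edge at $(K',m)$ is a twist along a seiferter $c$ that is isotopic to $a$ and has $\lk(c,K')=w$.

Isotope the homeomorphism $K'(m)\to K_n(m)$ so that it sends $N(c)$ to $N(a)$. It restricts to an orientation preserving homeomorphism $\Phi\colon X'\to X$ of their exteriors. Let $x',y'$ be the meridians of $K',c$, and let $\lambda'$ be the preferred longitude of $c$. Define $x,y,\lambda$ in the same way for $K_n$ and $a$. In additive notation,
\[
mx+wy=0,\qquad \lambda=wx\qquad\text{in } H_1(X),
\]
and the same relations hold with primes in $H_1(X')$. Since $m\ne0$, the class $y$ has infinite order.

We have $\Phi(y')=y$. As $(K',m)$ is modeled on $(K_n,m)$, we also have $\Phi_*(x')=x+\nu y$ for an integer $\nu$. The first relation gives $m\nu y=0$, so $\nu=0$. The second relation then gives $\Phi_*(\lambda')=\lambda$ in $H_1(X)$. On $\partial X$ the slopes $\Phi(\lambda')$ and $\lambda$ differ by a multiple of $y$, so they are equal.

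Consequently $\Phi$ extends over the fillings that realize a $(\pm1)$--twist along $c$ and along $a$. The extension matches the cores of the fillings and the meridian classes of the knots. Both twisted slopes are $m\pm w^2=m_{n\pm1}$, and the linking numbers remain $w$. So the twisted vertex has type $n\pm1$.
\QED{Proposition~\ref{closed}}

\textsc{Proof of Theorem~\ref{main1}.}
The surgeries are primitive/Seifert and come from the Montesinos trick by Proposition~\ref{surgery}.

Let $p=3$. For $n=-1$ we have $k=-1$. The surgery on $f\times\{0\}$ then amounts to a Dehn twist, so $H$ is a product and $F$ is a fiber surface in $S^3$. Thus $(K_{-1},m_{-1})$ is one of Berge's lens surgeries on a curve in a genus one fiber surface. By \cite{DMM2} it has a path to a surgery on a torus knot, and hence so does every $(K_n,m_n)$.

Let $p\ge5$. By Proposition~\ref{closed}, every vertex in the component of $(K_0,m_0)$ has type $n$ for some $n$, and has no pair of seiferters. By Lemma~\ref{hyperbolic}, the component contains no surgery on a torus knot, and the knots $K_n$ are hyperbolic.

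The slopes in the component form the progression $m_0+w^2\Z$, where $0<m_0<w^2$. So the component is infinite, and it determines $w$ and $m_0$. The largest index at a vertex of slope $m_0$ is $w+d$, which determines $d$. Then $q=m_0/(2w+d)$ and $p=(w-d)/q$ are determined as well.
\QED{Theorem~\ref{main1}}

\begin{remark}
\label{pseudo}
Baker and Motegi \cite[Section~1]{BM1} ask whether any Seifert surgery has a \textit{pseudo-seiferter}. This is a trivial knot that becomes a nontrivial cable of a fiber, with its preferred longitude as the cabling slope. The curve $\eta_-$ is one for $(K_0,m_0)$.

Indeed, for $n=0$ the pair $(k,l)=(2,1)$ does not depend on $i$. Increasing $i$ by $\nu$ changes the gluing by $\nu$ Dehn twists along $\eta_-$. This is $(\pm1/\nu)$--surgery on $\eta_-$ with respect to the surface framing, and it yields $S^3$ for every $\nu>0$. So $\eta_-$ is trivial \cite{GL}, and the surface framing is its preferred longitude. In $K_0(m_0)$ it is a $q$--strand cable of $c_-$, with this framing as cabling slope. For $p\ge5$ it is not a seiferter, since $\ell(\eta_-)=2q\ne\pm w$.
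\end{remark}

\subsection{The second family: isolated vertices}
\label{subsection:second}

Let $i=j=3$ and $(k,l)=(2,1)$. In $\pi_1(H)$,
\[
\xi_+=a^2,\quad \eta_+=ab,\quad
\xi_-=a^2b^2(a^2b^3)^3,\quad \eta_-=a^2b^3 .
\]
The relation $\eta_+=\eta_-$ gives $a=b^{-2}$, and then $\xi_+=\xi_-$ gives $b=1$. So the filling is $S^3$, and we obtain a Seifert surgery $(K,m)$.

Take $\varepsilon=-1$. Then \eqref{linking} reads $6\ell(a)+11\ell(b)=d$ and $\ell(a)+2\ell(b)=-q$. Hence $\ell(a)=w$ and $\ell(b)=-v$, where
\[
w=11q+2d,\qquad v=6q+d .
\]
It follows that
\[
\ell(\xi_+)=2w,\quad \ell(\eta_+)=5q+d,\quad
\ell(\xi_-)=2w+d,\quad \ell(\eta_-)=4q+d,
\]
and $m=22q^2+9qd+d^2$. Also $Q=4q+d$ and $D=11q+3d=w+d$. These values satisfy (C1)--(C3).

\begin{lemma}
\label{breadth}
$s(K,m)=w-2q-1$.
\end{lemma}

\textsc{Proof.}
Applying the moves \eqref{moves} to $(\xi,\eta)$ according to the Euclidean algorithm, we obtain a simple based loop $W$ of class $q\xi+d\eta$. It is a positive word in $\xi,\eta$ that begins with $\xi$ and ends with $\eta$. Regard $W$ as an arc in $F$ disjoint from $K$. It sweeps out a disk that cuts $H'$ into a solid torus with core $K$. Hence the knot group is $\langle a,b\mid W_+=W_-\rangle$, where $W_\pm=W(\xi_\pm,\eta_\pm)$. Under the abelianization $a\mapsto t^w$, $b\mapsto t^{-v}$, Fox calculus gives
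\begin{equation}
\label{fox}
\frac{\partial W_-}{\partial b}-\frac{\partial W_+}{\partial b}
\doteq\frac{t^w-1}{t-1}\,\Delta_K(t).
\end{equation}
Each letter $b$ contributes $t^e$ to the derivative of its word, where $e$ is the value of $\ell$ on the preceding subword.

The word $W_-$ is a product of blocks $a^2b^2$ and $a^2b^3$, and $\ell$ is positive on both. If $\ell$ has reached the value $e$ at the end of a block, that block contributes the exponents $e+v$ and $e+2v$, and also $e+3v$ if it is $a^2b^3$. The first block is $a^2b^2$, the last is $a^2b^3$, and $\ell(W_-)=m$. So the least exponent from $W_-$ is $2w-v$, and the greatest is $m+3v$.

The word $W_+$ is a product of blocks $a^2$ and $ab$, on which $\ell$ is again positive, and it begins with the block $a^2$. Its exponents lie between $3w$ and $m+v$, so they cancel neither extreme. The breadth of \eqref{fox} is therefore $m+4v-2w=m+2q$. Hence $\br\Delta_K=m+2q-w+1$.
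\QED{Lemma~\ref{breadth}}

\begin{proposition}
\label{none}
If $(K',m)$ is modeled on $(K,m)$ and $s(K',m)\le w-2q-1$, then $(K',m)$ has no seiferter.
\end{proposition}

\textsc{Proof.}
By Theorem~\ref{criterion}, a seiferter would be isotopic to $a$ and have linking number $w$. It would be an L--seiferter by Lemma~\ref{Lseiferter}. Then \eqref{upper} gives
\[
0<w(2q-1)\le dD-d-D-m .
\]
This is impossible, because $m>2qw>dD$ by \eqref{sizes}.
\QED{Proposition~\ref{none}}

\textsc{Proof of Theorem~\ref{main2}.}
By Lemma~\ref{breadth} and Proposition~\ref{none}, $(K,m)$ has no seiferter. Its other properties follow from Proposition~\ref{surgery} and Lemma~\ref{hyperbolic}.

Suppose that $m$ is a prime congruent to $3$ modulo $4$, and that $K'(m')\cong K(m)$ for an integer $m'$. Then $m'=\pm m$. Passing to the mirror image of $(K',m')$ if necessary, we may assume that the homeomorphism preserves orientation. It carries the meridian class of $K'$ to $u$ times that of $K$, for some integer $u$. The linking form gives $u^2\equiv m'/m \pmod m$. Since $-1$ is not a square modulo $m$, we have $m'=m$ and $u\equiv\pm1$. So $(K',m)$, suitably oriented, is modeled on $(K,m)$.

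Normalize both Alexander polynomials to be symmetric with value $1$ at $t=1$, and let $\zeta$ be a primitive $m$th root of unity. The Reidemeister torsion of $K(m)$ at the character sending the meridian to $\zeta$ is $\Delta_K(\zeta)/(\zeta-1)^2$, up to sign and powers of $\zeta$ \cite{Turaev}. It is nonzero, since $m$ is prime and $\Delta_K(1)=1$. Thus $\Delta_{K'}(\zeta)=\pm\zeta^\nu\Delta_K(\zeta)$ for some $\nu$. Both polynomials are real at $\zeta$ and $m$ is odd, so $\zeta^\nu=1$.

Therefore $1+t+\dots+t^{m-1}$ divides $\Delta_{K'}\mp\Delta_K$. Evaluation at $t=1$ shows that the sign is minus, and so $\Delta_{K'}\equiv\Delta_K$ modulo $t^m-1$. By Lemma~\ref{breadth}, all exponents of $\Delta_K$ have absolute value less than $m/2$. Hence $\Delta_{K'}$ has an exponent congruent modulo $m$ to the top exponent of $\Delta_K$, and $\br\Delta_{K'}\ge\br\Delta_K$. Proposition~\ref{none} now shows that $(K',m)$ has no seiferter.
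\QED{Theorem~\ref{main2}}

\end{document}
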